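\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Approximating the hard square entropy constant]{Approximating the hard square entropy constant by adding one site at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $h$ be the topological entropy of the $\mathbb{Z}^2$ hard square shift, and let $h_n$ be the topological entropy of its horizontal strip of height $n$. Using ergodic theory and percolation, Pavlov proved that $h_{n+1}-h_n$ tends to $h$ exponentially fast. We give a short, self-contained proof which needs only counting and the mean value theorem. It yields the explicit bound $|h_{n+1}-h_n-h| \leq (8/9)^{n+1}$ for every $n \geq 1$.
\end{abstract}
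\maketitle

\section{Introduction}
\label{intro}

The topological entropy of a shift of finite type is the exponential growth rate of the number of patterns that it allows. In one dimension it is the logarithm of an eigenvalue of a finite matrix. No such formula is available in two dimensions, and a standard substitute is to restrict the shift to a horizontal strip, which can be treated as a one-dimensional system.

The basic test case is the hard square shift $\mathcal{H}$, whose points are the labelings of $\mathbb{Z}^2$ by $0$s and $1$s in which no two $1$s are adjacent. Write $h$ for its entropy and $h_n$ for the entropy of its strip of height $n$. Bounds on $h$ obtained from strips can be found in \cite{CW} and \cite{E}. It is almost immediate that $h_n/n \rightarrow h$ (Lemma~\ref{average} below). Pavlov \cite{P} proved the much stronger statement that $h_{n+1}-h_n \rightarrow h$ at an exponential rate, and asked for explicit constants. We reprove his theorem in a form which supplies them.

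\begin{theorem}\label{mainresult}
For every $n \geq 1$,
\[
|h_{n+1}-h_n-h| \leq \left(\frac{8}{9}\right)^{n+1}.
\]
In particular, $h_{n+1}-h_n$ converges to $h$ at least exponentially fast.
\end{theorem}

The proof in \cite{P} compares measures of maximal entropy on strips by means of stochastic domination, the $\bar{d}$ metric, and conditional entropy. Its exponential decay comes from the disagreement percolation of van den Berg and Steif \cite{vdBS} and from two substantial facts about site percolation on $\mathbb{Z}^2$: the critical probability exceeds $1/2$, and connection probabilities decay exponentially below it. Marcus and Pavlov \cite{MP} extended the theorem to a class of Markov random fields, again through percolation and the $\bar{d}$ metric.

We instead attach a new row to a finite rectangle one site at a time. Each site changes the number of patterns by some ratio. These ratios satisfy a recursion in three variables, and the recursion is a contraction. It follows that they hardly depend on the height of the rectangle, which gives the theorem.

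The ingredients come from work on approximate counting. The recursion (Lemma~\ref{recursion}) is classical; see Shearer \cite{Sh} and Scott and Sokal \cite{SS}. The decay estimate (Proposition~\ref{decay}) is, apart from its constants, a special case of the strong spatial mixing theorem of Weitz \cite{W}, who reduces general graphs to trees of self-avoiding walks. The idea of contracting this recursion directly by the mean value theorem is taken from Bandyopadhyay and Gamarnik \cite[Section 4.1]{BG}, who did so on trees and obtained the constant $0.9$ with the help of a computer. The closest earlier approach to the entropy itself is the sequential cavity method of Gamarnik and Katz \cite{GK}. Assuming strong spatial mixing, they telescope over all sites of a large box to express the free energy and the surface pressure through infinite-volume marginals. Their computation, combined with \cite{W}, could also be adapted to give exponential convergence of $h_{n+1}-h_n$.

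Our contribution is to shorten both halves of that route. We prove the contraction by hand from one polynomial identity and apply it directly to finite subsets of $\mathbb{Z}^2$, so that neither Weitz's theorem nor any tree is needed. We then telescope along a single row and compare two finite rectangles term by term. This avoids Gibbs measures and boundary conditions, as well as any separate treatment of sites near the sides. The only outside fact we use about entropy is the existence of the limits which define it.

\section{Definitions}
\label{defns}

Elements of $\mathbb{Z}^2$ are called \textbf{sites}, and distances between them are measured in the $\ell^1$ norm. Two sites at distance $1$ are \textbf{neighbors}. In descriptions of sets of sites, $[a,b]$ stands for the set of integers $i$ with $a \leq i \leq b$, which is empty if $b<a$. The symmetric difference of $S$ and $T$ is written $S \triangle T$.

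\begin{definition}
A set of sites is \textbf{independent} if no two of its elements are neighbors. For finite $S \subset \mathbb{Z}^2$, let $Z(S)$ be the number of independent subsets of $S$, including the empty set. We abbreviate $Z([1,m] \times [1,n])$ to $Z_{m,n}$.
\end{definition}

Clearly $Z$ is unchanged by translation. A pattern of $0$s and $1$s on $S$ occurs in $\mathcal{H}$ exactly when its $1$s form an independent set, because such a pattern can be extended by $0$s. The same holds within a strip. The usual topological entropies therefore take the following form.

\begin{definition}
The \textbf{strip entropies} $h_n$ and the \textbf{hard square entropy constant} $h$ are
\[
h_n = \lim_{m \rightarrow \infty} \frac{\ln Z_{m,n}}{m} \quad \textrm{and} \quad h = \lim_{m,n \rightarrow \infty} \frac{\ln Z_{m,n}}{mn}.
\]
\end{definition}

Both limits exist by subadditivity; for the double limit, see also \cite{CW}.

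\begin{definition}
For a finite set $S \subset \mathbb{Z}^2$ and any site $v$, the \textbf{vacancy ratio} of $v$ in $S$ is
\[
q(S,v) = \frac{Z(S \setminus \{v\})}{Z(S)}.
\]
\end{definition}

We allow $v \notin S$, in which case $q(S,v)=1$.

\section{Some preliminaries}
\label{prelims}

The first lemma is standard, and serves only to identify the limit in Theorem~\ref{mainresult}.

\begin{lemma}\label{average}
$h_n/n \rightarrow h$ as $n \rightarrow \infty$.
\end{lemma}

\noindent
\textit{Proof.} Given $\epsilon>0$, we have $|\frac{1}{mn}\ln Z_{m,n} - h| \leq \epsilon$ whenever $m$ and $n$ are both large enough. Letting $m \rightarrow \infty$ gives $|h_n/n-h| \leq \epsilon$ for all large $n$.

\begin{flushright}
$\blacksquare$
\end{flushright}

The other two lemmas concern the function
\[
f(a,b,c) = \frac{1}{1+abc}.
\]

\begin{lemma}\label{recursion}
Let $S \subset \mathbb{Z}^2$ be finite and let $v$ be a site.

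\noindent
{\rm (i)} $\frac12 \leq q(S,v) \leq 1$.

\noindent
{\rm (ii)} Suppose that $v \in S$ and that some neighbor of $v$ is not in $S$. Call the other three neighbors $u_1,u_2,u_3$, and put $S_1 = S \setminus \{v\}$ and $S_{i+1} = S_i \setminus \{u_i\}$ for $i=1,2,3$. Then
\[
q(S,v) = f\big(q(S_1,u_1),\, q(S_2,u_2),\, q(S_3,u_3)\big).
\]
\end{lemma}

\noindent
\textit{Proof.} Exactly $Z(S \setminus \{v\})$ independent subsets of $S$ omit $v$. Deleting $v$ maps those which contain $v$ injectively to those which omit it, and (i) follows. In the situation of (ii), the image of this map consists precisely of the independent subsets of $S_4$. Hence $Z(S) = Z(S_1)+Z(S_4)$, and so
\[
\frac{1}{q(S,v)} = 1 + \frac{Z(S_4)}{Z(S_1)} = 1 + \prod_{i=1}^3 \frac{Z(S_{i+1})}{Z(S_i)} = 1 + \prod_{i=1}^3 q(S_i,u_i).
\]

\begin{flushright}
$\blacksquare$
\end{flushright}

\begin{lemma}\label{contraction}
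For all $x$ and $y$ in the cube $[\frac12,1]^3 \subset \mathbb{R}^3$,
\[
|f(x)-f(y)| \leq \frac89 \max_{i} |x_i-y_i|.
\]
\end{lemma}

\noindent
\textit{Proof.} The absolute values of the partial derivatives of $f$ at a point $(a,b,c)$ of the cube add up to $(ab+bc+ca)/(1+abc)^2$. By the mean value theorem, it is enough to show that this is at most $\frac89$. Now
\[
8(1+abc)^2 - 9(ab+bc+ca) = 2(2abc-1)^2 + 3\big[\,2+8abc-3(ab+bc+ca)\,\big].
\]
The expression in square brackets is affine in each variable separately, so its minimum over the cube is attained at a corner. At the corners with zero, one, two, and three coordinates equal to $1$, its values are $\frac34$, $\frac14$, $0$, and $1$ respectively. The right-hand side is therefore nonnegative.

\begin{flushright}
$\blacksquare$
\end{flushright}

\section{Main body}
\label{main}

Iterating the contraction shows that the vacancy ratio of a site on the edge of a set is insensitive to distant changes in the set.

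\begin{proposition}\label{decay}
Let $r \geq 0$ be an integer, let $S,T \subset \mathbb{Z}^2$ be finite, and let $v$ be a site with a neighbor outside $S \cup T$. If every site of $S \triangle T$ is at distance at least $r$ from $v$, then
\[
|q(S,v)-q(T,v)| \leq \frac12 \left(\frac89\right)^r.
\]
\end{proposition}

\noindent
\textit{Proof.} We use induction on $r$, for all $S$, $T$, and $v$ at once. The case $r=0$ follows from Lemma~\ref{recursion}(i).

Let $r \geq 1$, so that $v$ belongs to both sets or to neither. If it belongs to neither, both ratios equal $1$. Otherwise, fix a neighbor of $v$ outside $S \cup T$, call the other three $u_1,u_2,u_3$, and form the sets $S_i$ from $S$ and $T_i$ from $T$ as in Lemma~\ref{recursion}(ii). Each $u_i$ has a neighbor outside $S_i \cup T_i$, namely $v$. Also $S_i \triangle T_i \subseteq S \triangle T$, so every site of $S_i \triangle T_i$ is at distance at least $r-1$ from $u_i$. By Lemmas~\ref{recursion} and \ref{contraction} and the inductive hypothesis,
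\[
|q(S,v)-q(T,v)| \leq \frac89 \max_{1 \leq i \leq 3} |q(S_i,u_i)-q(T_i,u_i)| \leq \frac12 \left(\frac89\right)^{r}.
\]

\begin{flushright}
$\blacksquare$
\end{flushright}

\noindent
\textit{Proof of Theorem~\ref{mainresult}.} Fix integers $k \geq n \geq 1$ and $m \geq 1$. We attach a row underneath the rectangles of width $m$ and heights $n$ and $k$, adding the sites $v_j=(j,0)$, $1 \leq j \leq m$, in order. For $0 \leq j \leq m$, the sets obtained after $j$ steps are
\[
A_j = \big([1,m] \times [1,n]\big) \cup \big([1,j] \times \{0\}\big), \qquad
B_j = \big([1,m] \times [1,k]\big) \cup \big([1,j] \times \{0\}\big).
\]
Since $q(A_j,v_j) = Z(A_{j-1})/Z(A_j)$, and likewise for $B_j$, telescoping gives
\begin{equation}\label{telescope}
\ln \frac{Z_{m,n+1}}{Z_{m,n}} = -\sum_{j=1}^m \ln q(A_j,v_j), \qquad
\ln \frac{Z_{m,k+1}}{Z_{m,k}} = -\sum_{j=1}^m \ln q(B_j,v_j).
\end{equation}

The neighbor $(j,-1)$ of $v_j$ lies outside $A_j \cup B_j$, and every site of $A_j \triangle B_j = [1,m] \times [n+1,k]$ is at distance at least $n+1$ from $v_j$. Thus Proposition~\ref{decay} applies with $r=n+1$. The logarithm has derivative at most $2$ between $\frac12$ and $1$, so corresponding terms of the two sums in (\ref{telescope}) differ by at most $(8/9)^{n+1}$. Subtracting the two sums, dividing by $m$, and letting $m \rightarrow \infty$, we obtain
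\[
\big|(h_{n+1}-h_n) - (h_{k+1}-h_k)\big| \leq \left(\frac89\right)^{n+1} \quad \textrm{for all } k \geq n.
\]
For $N>n$, averaging over $k=n,\ldots,N-1$ yields
\[
\left|(h_{n+1}-h_n) - \frac{h_N-h_n}{N-n}\right| \leq \left(\frac89\right)^{n+1}.
\]
By Lemma~\ref{average}, $(h_N-h_n)/(N-n) \rightarrow h$ as $N \rightarrow \infty$, and the theorem follows.

\begin{flushright}
$\blacksquare$
\end{flushright}

\section{Questions}
\label{questions}

We close with two limitations of the argument.

\begin{question}
What is the value of $\limsup_{n \rightarrow \infty} |h_{n+1}-h_n-h|^{1/n}$?
\end{question}

Theorem~\ref{mainresult} shows that it is at most $\frac89$. The constant in Lemma~\ref{contraction} cannot be lowered, since the derivative bound is attained at $(1,1,\frac12)$. However, the induction allows for the worst case at every step and makes no use of the cycles of $\mathbb{Z}^2$, so we expect the true value to be much smaller.

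\begin{question}
Is there a comparably short argument for the $\mathbb{Z}^3$ hard square shift?
\end{question}

Extension to higher dimensions is also raised in \cite{P}. In $\mathbb{Z}^3$, the role of $f$ is played by $(1+x_1x_2x_3x_4x_5)^{-1}$. On the diagonal this has a fixed point $t$ between $\frac12$ and $\frac45$, given by $t+t^6=1$. There the absolute values of the partial derivatives add up to $5(1-t)>1$, so the analogue of Lemma~\ref{contraction} is false.

\end{document}
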